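\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Tight bounds on long-run risk-sensitive costs of arbitrary Markov processes via R\'enyi divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the R\'enyi variational formulas of Atar, Chowdhary and Dupuis hold at the level of exponential growth rates for every Markov chain on a measurable space and every c\`adl\`ag strong Markov process on a Polish space. The optimization is over time-homogeneous Markov models on the same space, the cost is any bounded measurable function, and the whole parameter range is covered. No irreducibility, compactness or continuity is assumed. This completes an extension proposed by Anantharam, who treated finite state chains. Our rates are uniform in the initial state. For chains with a fixed initial state we determine exactly the parameters for which the formulas remain true, and we show that the version for stationary laws is false even for a positive recurrent chain on the nonnegative integers.
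\end{abstract}

\section{Introduction}

An estimate that is governed by rare events is only as reliable as the tails of the model from which it is computed. Atar, Chowdhary and Dupuis \cite[Theorem 2.1]{acd} quantified this dependence. For a probability measure $\nu$, a bounded measurable $g$ and nonzero $\beta<\gamma$, they proved
\begin{equation}\label{static}
\frac1\gamma\log\int e^{\gamma g}d\nu=\sup_\theta\Big[\frac1\beta\log\int e^{\beta g}d\theta-\frac1{\gamma-\beta}R_{\frac{\gamma}{\gamma-\beta}}(\theta\|\nu)\Big],
\end{equation}
where $R_\alpha$ is R\'enyi divergence, together with a companion formula involving an infimum. The identity makes two assertions. The risk-sensitive cost of a true model $\theta$ can be bounded using that of a nominal model $\nu$, and the bound cannot be improved.

In many applications the model is a process, the cost accumulates over a long interval $[0,t]$, and only its exponential growth rate matters. The bound survives division by $t$, and is used in this form in \cite{abdw}. Its tightness does not follow in the same way, because the optimizer in \eqref{static} changes with the horizon and is not time-homogeneous. For independent and identically distributed (iid) noise the product structure removes the difficulty. Anantharam \cite[Theorem 3]{ana} overcame it for stationary finite state Markov chains by Perron--Frobenius theory. He proposed the extension to general state spaces, in discrete and continuous time, and expected it to hold under suitable conditions on the transition kernel \cite[Section 6]{ana}.

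We show that no such conditions are needed. Write $\Lambda_P$ for the logarithmic spectral radius of the Feynman--Kac semigroup of a Markov model $P$, and $r_\alpha$ for the corresponding R\'enyi divergence rate. Then
\[
\frac1\gamma\Lambda_P(\gamma g)=\sup_Q\Big[\frac1\beta\Lambda_Q(\beta g)-\frac1{\gamma-\beta}r_{\frac\gamma{\gamma-\beta}}(Q\|P)\Big],
\]
where $Q$ ranges over time-homogeneous Markov models on the same state space. The companion formula holds as well.

The natural candidate for $Q$ is the Doob transform by a positive eigenfunction, as in \cite{ana} and in the linearly solvable control problems of Dvijotham and Todorov \cite{dt}. Such eigenfunctions exist under irreducibility and drift conditions \cite{km}, but in general the supremum is not attained. When $\beta<0$ we use a resolvent in place of the eigenfunction, and restart the process to restore the missing mass. The case $\beta>0$, which gives upper bounds on risk-averse costs, is harder, since $Q$ may not make transitions that are impossible under $P$. There we truncate a divergent resolvent, and mix the resulting transform with $P$ using a state-dependent weight.

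Other developments of \eqref{static} include a dual formula for $R_\alpha$ \cite{bdkrw}. Related control representations for diffusions appear in \cite{chk,ktf}. These concern a single pair of measures or a finite horizon. Our use of a tangent functional to a growth rate is borrowed from the variational theory of principal eigenvalues \cite{dv} and from thermodynamic formalism \cite{rue}.

Section \ref{sec2} gives the definitions and the results. Section \ref{sec3} presents examples, including those that show which stronger statements are false. The proofs are in Section \ref{sec4}.

\section{Growth rates and R\'enyi divergence}\label{sec2}

\subsection{Definition of the rates}

For probability measures $\theta,\nu$, let $D$ be the density of the part of $\theta$ that is absolutely continuous with respect to $\nu$. For $\alpha\in\mathbb R\setminus\{0,1\}$ put
\[
H_\alpha(\theta\|\nu)=\int D^\alpha d\nu,\qquad R_\alpha(\theta\|\nu)=\frac{\log H_\alpha(\theta\|\nu)}{\alpha(\alpha-1)}.
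\]
Here $0^\alpha=\infty$ for $\alpha<0$, and we set $H_\alpha=\infty$ if $\alpha>1$ and $\theta\not\ll\nu$. This agrees with \cite{acd}, and $H_\alpha(\theta\|\nu)=H_{1-\alpha}(\nu\|\theta)$.

Let $X$ be the coordinate process and $\mathcal F_t=\sigma(X_s:s\le t)$. We consider two settings.

\emph{Discrete time.} The state space $S$ is any measurable space. A \emph{model} is a transition kernel $P$, with path laws $P_x$. A \emph{cost} is a bounded measurable $g:S\times S\to\mathbb R$, and $G_t=\sum_{s<t}g(X_s,X_{s+1})$. A function on $S$ is regarded as a cost depending on the first argument. An integral over time, $\int_0^t\cdots ds$, means $\sum_{s=0}^{t-1}$.

\emph{Continuous time.} The space $S$ is Polish. A \emph{model} is a Borel family $(P_x)_{x\in S}$ of laws on c\`adl\`ag paths, with $P_x(X_0=x)=1$, that is time-homogeneous and strong Markov with respect to $(\mathcal F_{t+})$. A \emph{cost} is a bounded Borel $g:S\to\mathbb R$, and $G_t=\int_0^tg(X_s)ds$.

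In either setting $\mathcal M$ is the set of models on $S$, $P_x^t$ is the restriction of $P_x$ to $\mathcal F_t$, and $\|\cdot\|$ is the supremum norm. Define
\begin{align}
\Lambda_P(g)&=\lim_{t\to\infty}\frac1t\log\sup_x\E^P_xe^{G_t},\label{Lam}\\
r_\alpha(Q\|P)&=\frac1{\alpha(\alpha-1)}\limsup_{t\to\infty}\frac1t\log\sup_xH_\alpha(Q^t_x\|P^t_x)\in[0,\infty].\label{rate}
\end{align}
The first limit exists by submultiplicativity. For finite chains these are the spectral radius expressions of \cite{ana}. The chains there are stationary, which on a finite set amounts to maximizing over the initial states in the support.

\subsection{Variational representations for growth rates}

\begin{theorem}\label{main}
In discrete or continuous time, let $P\in\mathcal M$, let $g$ be a cost, and let $\beta<\gamma$ be nonzero. Then
\begin{align}
\frac1\beta\Lambda_P(\beta g)&=\inf_{Q\in\mathcal M}\Big[\frac1\gamma\Lambda_Q(\gamma g)+\frac1{\gamma-\beta}r_{\frac\gamma{\gamma-\beta}}(P\|Q)\Big],\label{inf}\\
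\frac1\gamma\Lambda_P(\gamma g)&=\sup_{Q\in\mathcal M}\Big[\frac1\beta\Lambda_Q(\beta g)-\frac1{\gamma-\beta}r_{\frac\gamma{\gamma-\beta}}(Q\|P)\Big].\label{sup}
\end{align}
In \eqref{inf} when $\gamma<0$, and in \eqref{sup} when $\beta>0$, one may require that $Q^t_x$ and $P^t_x$ be mutually absolutely continuous for all $x$ and $t$.
\end{theorem}

The consequence for robust bounds is immediate.

\begin{corollary}
Fix $P$, $g$ and nonzero $\beta'<\beta<\gamma$. Every $Q\in\mathcal M$ satisfies
\[
\frac{\Lambda_P(\beta'g)}{\beta'}-\frac{r_{\beta/(\beta-\beta')}(P\|Q)}{\beta-\beta'}\le\frac{\Lambda_Q(\beta g)}\beta\le\frac{\Lambda_P(\gamma g)}\gamma+\frac{r_{\gamma/(\gamma-\beta)}(Q\|P)}{\gamma-\beta}.
\]
In neither inequality can the term involving $\Lambda_P$ be replaced by a better constant.
\end{corollary}

One may ask whether the initial state can be held fixed. For $x\in S$, define $\Lambda^x_P$ and $r^x_\alpha$ by deleting $\sup_x$ from \eqref{Lam} and \eqref{rate}, with $\limsup$ in both.

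\begin{theorem}\label{fixed}
Consider discrete time and nonzero $\beta<\gamma$. With $\Lambda^x$ and $r^x$ in place of $\Lambda$ and $r$, identity \eqref{sup} holds for all $S,P,g,x$ if and only if $\beta<0$. Identity \eqref{inf} holds for all $S,P,g,x$ if and only if $\gamma>0$.
\end{theorem}

\begin{remark}\label{red}
Since $r_{1-\alpha}(Q\|P)=r_\alpha(P\|Q)$, identity \eqref{inf} for $(\beta,\gamma,g)$ is identity \eqref{sup} for $(-\gamma,-\beta,-g)$. After rescaling $g$, it suffices to treat \eqref{sup} with $\beta=\alpha-1$ and $\gamma=\alpha$, where $\alpha\ne0,1$. Write
\begin{equation}\label{ABC}
A=\Lambda_P(\alpha g),\qquad B=\Lambda_Q((\alpha-1)g),\qquad C=\alpha(\alpha-1)r_\alpha(Q\|P).
\end{equation}
The claim becomes
\begin{equation}\label{goal}
\frac A\alpha=\sup_{Q}\Big[\frac B{\alpha-1}-\frac C{\alpha(\alpha-1)}\Big].
\end{equation}
The bracket equals $A/\alpha$ whenever $B=A-\lambda$ and $C=A-\alpha\lambda$ for some $\lambda$. Our constructions approximate such a pair. The same reduction applies to Theorem \ref{fixed}.
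\end{remark}

\section{Elementary examples}\label{sec3}

\subsection{Independent noise and noise with memory}

Let $P(x,\cdot)=\nu$, $Q(x,\cdot)=\theta$ and $g(x,y)=g(y)$. Each term of \eqref{sup} then reduces to the corresponding term of \eqref{static}, so the setting of \cite{acd} is the iid case of ours.

A process with values in a measurable space $E$ and memory $k\le\infty$ is a Markov chain on $E^k$. A model equivalent to it on finite horizons shifts the coordinates in the same way. Thus for $\beta>0$ the bound is tight within the class of processes with the same memory as the nominal model.

\subsection{A renewal chain}

Let $S=\{0,1,\ldots\}$, and let $\pi$ be the probability vector proportional to $1/((k+2)\log^2(k+2))$. Set
\[
P(0,k)=p_k=(\pi_k-\pi_{k+1})/\pi_0,\qquad P(k,k-1)=1\quad(k\ge1).
\]
This chain is irreducible, aperiodic and positive recurrent, with invariant law $\pi$.

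\medskip\noindent\emph{The supremum need not be attained.}
Let $\alpha>1$. Put $g(0,k)=g_k$ and $g=0$ elsewhere, with $(g_k)$ bounded and
\[
\sum p_ke^{g_k}<1<\sum p_ke^{\alpha g_k}.
\]
Any nonconstant bounded sequence satisfies this after a constant is added. A model with finite divergence rate differs from $P$ only in that $Q(0,k)=p_kq_k$. Each of $A,B,C$ in \eqref{ABC} is the growth rate of a kernel with summable weights $m_k$ on $0\to k$ and weight one on $k\to k-1$. Such a rate is the least $s\ge0$ with $\sum m_ke^{-s(k+1)}\le1$, and equality holds if $s>0$. In particular $A>0$.

If $Q$ attains the supremum in \eqref{goal}, then $B=(1-1/\alpha)A+C/\alpha>0$. By H\"older's inequality,
\[
1=\sum p_kq_ke^{(\alpha-1)g_k-B(k+1)}\le\Big(\sum p_ke^{\alpha g_k-A(k+1)}\Big)^{1-\frac1\alpha}\Big(\sum p_kq_k^\alpha e^{-C(k+1)}\Big)^{\frac1\alpha}\le1.
\]
Equality forces $q_k=e^{g_k-s(k+1)}$ with $s=(A-C)/\alpha$. But then $\sum p_kq_k$ is less than one if $s\ge0$ and infinite if $s<0$, a contradiction.

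\medskip\noindent\emph{The formula for stationary laws is false.}
Let $0<\beta<\gamma$, and let $\nu$ be the stationary law of the chain. We show that \eqref{sup} can fail when the rates are computed under stationary laws, even if every stationary process $\theta$ is admitted as a competitor.

Fix $c\in(\beta,\gamma)$ and $0<\eps<1-c/\gamma$. Let $I_n$ consist of $n$ consecutive integers starting at $\lceil e^{cn}\rceil$. Put $I=\bigcup_{n\ge n_0}I_n$, with $n_0$ so large that these intervals are disjoint and $|I\cap[0,k]|\le\eps k$ for all $k$. Let $g(x,y)=1_I(x)$. Starting at the top of $I_t$ gives $G_t=t$, so
\[
\liminf_{t\to\infty}\frac1{\gamma t}\log\E_\nu e^{\gamma G_t}\ge1-\frac c\gamma>\eps.
\]
If $\theta$ has finite divergence rate from $\nu$, it moves from $k\ge1$ to $k-1$. By stationarity $\theta(X_0=k)$ is nonincreasing, and hence at most $1/(k+1)$. Thus $I_n$ is visited before time $t$ with probability at most $tne^{-cn}$.

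Each completed descent to $0$ spends at most a fraction $\eps$ of its time in $I$. If the last, incomplete descent meets two of the intervals, their indices are $O(\log t)$, and it contributes $O(\log^2t)$ to $G_t$. If it meets only $I_n$, it contributes at most $n$. Therefore
\[
\E_\theta e^{\beta G_t}\le e^{\beta\eps t+O(\log^2t)}\Big(1+t\sum_nne^{(\beta-c)n}\Big).
\]
The right side of the stationary version of \eqref{sup} is thus at most $\eps$.

\subsection{Coin tossing from a fixed initial state}\label{coin}

Let $0<\beta<\gamma$ and $S=\mathbb N\cup(\mathbb N\times\{0,1\})$. The chain starts at $1$. In stage $k$ it moves from $k$ to $(k,i)$, where $i$ is a fair coin, and then to $k+1$. Call the stage \emph{random} if $4^j\le k<2\cdot4^j$ for some $j\ge0$. The first step of a random stage costs $i-\gamma^{-1}\log\frac{1+e^\gamma}2$. The first step of any other stage costs $1$. Second steps cost nothing.

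A competitor with finite divergence rate can only change the bias of each coin. Let $a_k$, $b_k$ and $d_k$ be the three terms of \eqref{static} for stage $k$, so that $b_k-d_k\le a_k$. They are uniformly bounded. In nonrandom stages $a_k=b_k=1$. In random stages $a_k=0$, and
\[
b_k\le2d_k-\eta
\]
for a constant $\eta>0$. Indeed, $b_k-2d_k$ is continuous in the bias. It is at most $-d_k<0$ for a biased coin, and is negative for the fair coin by Jensen's inequality.

Let bars denote averages over the first $n$ stages, and put $d^*=\limsup\bar d_n$. For $n=s4^j$ with $1\le s\le4$ we have $\bar a_n=(\frac23+(s-2)^+)/s+o(1)$. The maximum $\frac23$ of this function occurs only at $s=1$ and $s=4$. When $n=4^j$, the random stages before $n$ number $n/3+O(1)$, and all precede $n/2$. Hence
\[
\bar b_n\le\bar a_n+\bar d_{n/2}-\eta/3+o(1)\le\tfrac23+d^*-\eta/3+o(1).
\]
Since $b_k$ is bounded, the last bound holds with $\eta/6$ for $s$ in a fixed neighborhood of $\{1,4\}$. For the remaining $s$ use $\bar b_n\le\bar a_n+\bar d_n$. We obtain $\limsup\bar b_n-d^*\le\frac23-\eta'$, with $\eta'>0$ independent of the competitor. Since $\limsup\bar a_n=\frac23$, the version of \eqref{sup} with a fixed initial state fails.

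\section{Proofs of Theorems \ref{main} and \ref{fixed}}\label{sec4}

By Remark \ref{red} and Section \ref{coin}, it remains to prove \eqref{goal}, and its version with a fixed initial state when time is discrete and $\alpha<1$. Write $\E_x=\E_x^P$ and
\[
L_tu(x)=\E_x[e^{G_t}u(X_t)],\qquad K_tu(x)=\E_x[e^{\alpha G_t}u(X_t)].
\]

\subsection{The upper bound and preliminaries}\label{prelim}

Apply \eqref{static} to $P^t_x$, $Q^t_x$ and $G_t$. In each range of $\alpha$, it bounds one of the three logarithms by a convex combination of the other two. Such a bound is preserved by $\sup_x$ and by $\limsup_t$. We get
\[
B\le\frac{(\alpha-1)A+C}\alpha\quad(\alpha>1),\qquad C\le(1-\alpha)A+\alpha B\quad(0<\alpha<1),\qquad A\le\frac{C-\alpha B}{1-\alpha}\quad(\alpha<0).
\]
Each says that the bracket in \eqref{goal} is at most $A/\alpha$. This also holds with a fixed initial state.

For the converse fix $\eps>0$, and put
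\begin{equation}\label{defs}
a=A+\eps,\quad f=\int_0^\infty e^{-at}K_t1\,dt,\quad \ell_t=e^{-\lambda t}L_t1,\quad h_n=\int_0^n\ell_t\,dt,\quad\phi_n=\frac{\ell_n}{h_n}.
\end{equation}
Here $n\ge1$ is an integer, and $\lambda$ will be chosen with $|\lambda|\le\|g\|+1$. For the uniform rates, $f$ is bounded above and away from zero. With $b=2\|g\|+1$ we have $e^{-bs}\ell_t\le\ell_{t+s}\le e^{bs}\ell_t$. Consequently
\begin{equation}\label{basic}
e^{-b}\le h_n\le ne^{bn},\qquad \phi_n\le2e^b\log\frac{h_{n+1}}{h_n},\qquad\E_xh_n(X_s)\le e^{2bs}h_n(x).
\end{equation}
The second bound uses $h_{n+1}/h_n\ge1+e^{-b}\phi_n$ and $e^{-b}\phi_n\le1$. The third uses $e^{-\lambda s}L_sh_n=\int_0^n\ell_{t+s}dt$.

In continuous time we need two standard facts. First, let $h=h_n$ and $\phi=\phi_n$. If $\lambda>\Lambda_P(g)$ we also allow $n=\infty$, with $\phi=0$. Then
\[
e^{-\lambda t}L_th-h=\int_0^te^{-\lambda s}L_s(\phi h-1)\,ds,
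\]
and there is a similar identity for $f$. By the Markov property and integration by parts, $u(X_t)-\int_0^t\mathcal Au(X_s)ds$ is a martingale for $u=h$ and $u=f$, where
\begin{equation}\label{gen}
\mathcal Ah=(\lambda-g+\phi)h-1,\qquad\mathcal Af=(a-\alpha g)f-1.
\end{equation}
By the strong Markov property, these optional processes agree with their c\`adl\`ag modifications at bounded stopping times. They are therefore almost surely c\`adl\`ag, by the optional section theorem. It follows that
\begin{equation}\label{Y}
Y_t=\frac{h(X_t)}{h(X_0)}\exp\Big(-\int_0^t\frac{\mathcal Ah}h(X_s)ds\Big)=\frac{h(X_t)}{h(X_0)}\exp\Big(G_t-\lambda t+\int_0^t\Big(\frac1h-\phi\Big)(X_s)ds\Big)
\end{equation}
is a c\`adl\`ag martingale, bounded above and away from zero on bounded intervals.

Second, suppose that $Z$ is a positive c\`adl\`ag martingale under each $P_x$, with $Z_0=1$, and that $Z_t$ has an $\mathcal F_t$-measurable version independent of $x$. Suppose also that $Z$ is \emph{multiplicative}: $Z_{\sigma+t}=Z_\sigma\,(Z_t\circ\vartheta_\sigma)$ almost surely for bounded stopping times $\sigma$, where $\vartheta$ is the shift. Then $dQ^t_x=Z_tdP^t_x$ defines a model. Indeed, these consistent laws extend to the path space, and Bayes' rule gives the strong Markov property.

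\subsection{The case $\alpha<1$}

We construct $Q$, a number $\lambda$ and a function $h$ bounded away from zero, such that
\begin{equation}\label{dom}
B\le A-\lambda+2\eps,\qquad dQ^t_x\ge e^{G_t-\lambda t}\frac{h(X_t)}{h(x)}\,dP^t_x.
\end{equation}
For the uniform rates $h$ will also be bounded. The second inequality gives $C\ge A-\alpha\lambda$ if $0<\alpha<1$, and $C\le A-\alpha\lambda$ if $\alpha<0$. In both cases the bracket in \eqref{goal} is at least $A/\alpha-2\eps/(1-\alpha)$, which suffices.

\medskip\noindent\emph{Discrete time.}
We treat both theorems together. Since $K_1f\le e^af$, the set $S_0=\{f<\infty\}$ is absorbing. For the uniform rates $S_0=S$. For a fixed initial state, $S_0$ contains that state. We work on $S_0$, and put $Q=P$ elsewhere.

We have $f\ge1$, and $L_1f/f$ is bounded because $g$ is. Hence $\rho=\lim t^{-1}\log\|L_tf/f\|$ is finite. In this construction only, take $\lambda>\rho$ and set
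\[
h=\sum_{t\ge0}e^{-\lambda t}L_tf,\qquad u=f/h.
\]
Then $0<\inf u\le u\le1$ and $e^{-\lambda}L_1h=(1-u)h$. Iteration gives $e^{\rho-\lambda}\le1-\inf u$, so $\inf u\to0$ as $\lambda\downarrow\rho$. Choose $\lambda$ and $z\in S_0$ with $e^{(1-\alpha)\|g\|}u(z)\le\eps e^{a-\lambda}$. Define the transition kernel
\[
Q(x,dy)=e^{g(x,y)-\lambda}\frac{h(y)}{h(x)}P(x,dy)+u(x)\delta_z(dy).
\]
It satisfies the second inequality in \eqref{dom}. The first follows by iterating
\[
\int e^{(\alpha-1)g(x,y)}u(y)Q(x,dy)\le e^{-\lambda}\frac{K_1f(x)}{h(x)}+\eps e^{a-\lambda}u(x)\le e^{a-\lambda+\eps}u(x).
\]

\medskip\noindent\emph{Continuous time.}
Take $\lambda>\Lambda_P(g)$ and $h=h_\infty$. From $e^{-\lambda}L_1h=h-h_1\le(1-e^{-b}/\|h\|)h$ we see, as above, that $\|h\|\to\infty$ as $\lambda\downarrow\Lambda_P(g)$. Choose $\lambda$ and $z$ with $f(z)/h(z)\le1/2$.

Let $Q$ evolve as the model with density \eqref{Y}, except that at rate $1/h(X_t)$ it restarts from $z$. The rate is bounded, so this standard piecing-out construction \cite{mey} gives a c\`adl\`ag strong Markov process. The paths with no restart give the second inequality in \eqref{dom}. Put $v(t,x)=e^{-(a-\lambda)t}\E^Q_xe^{(\alpha-1)G_t}$. Conditioning on the first restart,
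\[
v(t,x)=\frac{e^{-at}K_th(x)}{h(x)}+\int_0^t\frac{e^{-as}K_s1(x)}{h(x)}\,v(t-s,z)\,ds.
\]
The first term is bounded in $(t,x)$, and the kernel in the second has mass at most $f(x)/h(x)$. Since $v$ is locally bounded, taking $x=z$ shows that $v(\cdot,z)$ is bounded. Hence $v$ is bounded, and $B\le a-\lambda$.

This proves \eqref{goal} for $\alpha<1$, and completes the proof of Theorem \ref{fixed}.

\subsection{A lemma on truncated resolvents}

From now on $\alpha>1$. Let $\mathcal B$ be the space of bounded measurable functions on $S$, and put $\Gamma(U)=\Lambda_P(\alpha g+U)$ for $U\in\mathcal B$. The function $h_n$ is nearly an eigenfunction of $L_t$ where $h_n$ is large and $\phi_n$ is small. The lemma says that one can penalize the rest of the state space with little effect on the growth rate of $K_t$. It holds in both time settings.

\begin{lemma}\label{key}
There is $\lambda\in[-\|g\|-1,A/\alpha]$ such that for every $N>0$ there is $n\ge1$ with
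\[
\Gamma(-\phi_n-N/h_n)\ge A-\eps.
\]
\end{lemma}

\begin{proof}
The functional $\Gamma$ is convex, monotone and Lipschitz, and $\Gamma(U+s)=\Gamma(U)+s$ for constants $s$. By the Hahn--Banach theorem there is a linear functional $\mu$ with
\begin{equation}\label{tan}
\Gamma(U)\ge A+\mu(U),\qquad U\in\mathcal B.
\end{equation}
Necessarily $\mu$ is positive and $\mu(1)=1$. By Gelfand's theorem we identify $\mathcal B$ with $C(\hat S)$ for a compact Hausdorff space $\hat S$. The identification preserves order, products and composition with continuous functions. By Riesz's theorem $\mu$ is a countably additive probability measure on $\hat S$. Pointwise limits below are taken on $\hat S$. Let
\[
E_\lambda=\{\hat x\in\hat S:h_n(\hat x)\uparrow\infty\}.
\]

\emph{Step 1: if $\mu(E_\lambda)>0$, then $\mu(\,\cdot\mid E_\lambda)$ also satisfies \eqref{tan}.}
Adding a constant to $U$, it is enough to show that $\Gamma(U)=A$ implies $\int_{E_\lambda}U\,d\mu\le0$. Fix integers $m,n$ and a number $T>0$. Let
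\[
\chi=\min(1,T^{-1}\log^+h_n),\qquad\chi_s=\chi(X_s).
\]
For $s\le t\le m$ we have $(\chi_t-\chi_s)^+\le T^{-1}h_n(X_t)/h_n(X_s)$. By \eqref{basic}, $\E_x(\chi_t-\chi_s)^+\le e^{2bm}/T$. Also
\[
|\chi_s-\chi_0|\le\chi_0-\chi_m+(\chi_m-\chi_s)^++2(\chi_s-\chi_0)^+.
\]
It follows that
\[
\int_0^m(\chi U)(X_s)ds\le\chi_0\int_0^mU(X_s)ds+m\|U\|(\chi_0-\chi_m)+\zeta,
\]
where $0\le\zeta\le3m\|U\|$ and $\E_x\zeta\le3m\|U\|e^{2bm}/T$. Put
\[
u=e^{m\|U\|\chi},\qquad J_m=\max_{j\in\{0,1\}}\sup_x\E_xe^{\alpha G_m+j\int_0^mU(X_s)ds}.
\]
Using convexity in the number $\chi(x)\in[0,1]$, we obtain
\[
\E_x\big[e^{\alpha G_m+\int_0^m(\chi U)(X_s)ds}u(X_m)\big]\le u(x)\,\E_xe^{\alpha G_m+\chi(x)\int_0^mU(X_s)ds+\zeta}\le(J_m+k_m/T)u(x),
\]
where $k_m$ does not depend on $x$, $n$ or $T$. Iteration and \eqref{tan} give
\[
A+\mu(\chi U)\le\Gamma(\chi U)\le m^{-1}\log(J_m+k_m/T).
\]
As $n\to\infty$ and then $T\to\infty$, $\chi$ converges boundedly to $1_{E_\lambda}$. Finally let $m\to\infty$. Since $m^{-1}\log J_m\to\max(A,\Gamma(U))=A$, Step 1 follows.

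\emph{Step 2: choice of $\lambda$.}
The sets $E_\lambda$ decrease in $\lambda$, and $E_\lambda=\hat S$ for $\lambda\le-\|g\|$. Jensen's inequality gives $L_t1\le(K_t1)^{1/\alpha}$, so $E_\lambda$ is empty for $\lambda>A/\alpha$. Thus
\[
\lambda^*=\sup\{\lambda:\mu(E_\lambda)>0\}\in[-\|g\|,A/\alpha].
\]
Choose $\eta\in(0,1)$ with $4e^b\eta<\eps$. Set $\lambda=\lambda^*-\eta$ and $\mu'=\mu(\,\cdot\mid E_\lambda)$. By dominated convergence, $\mu'(1/h_n)\to0$.

The function $e^{-2\eta n}h_n$ is at most the truncated resolvent with parameter $\lambda^*+\eta$, which is $\mu$-almost everywhere bounded in $n$. So $\limsup n^{-1}\log h_n\le2\eta$ almost everywhere. By \eqref{basic} and the reverse Fatou lemma, $\limsup n^{-1}\mu'(\log h_n)\le2\eta$. Summing the second bound in \eqref{basic} over $n$ now gives
\[
\liminf_n\mu'(\phi_n)\le4e^b\eta<\eps.
\]
For each $N$ there is therefore an $n$ with $\mu'(\phi_n+N/h_n)\le\eps$. Apply \eqref{tan} to $\mu'$.
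\end{proof}

Fix this $\lambda$, and put $c=a-\alpha\lambda$, so that $c\ge\eps$. For $\kappa>0$ and $n$ to be chosen, write $h=h_n$, $\phi=\phi_n$ and
\begin{equation}\label{weight}
\psi=(h^\alpha/f)^{1/(\alpha-1)},\qquad\Psi=\kappa+\psi,\qquad w=\psi/\Psi.
\end{equation}
The model $Q$ will mix the transform by $h$ with $P$, in proportions $w$ and $1-w$. It will be equivalent to $P$ on finite horizons, and will satisfy
\begin{equation}\label{target}
C\le c+\eps=A-\alpha\lambda+2\eps,\qquad B\ge A-\lambda-5\eps.
\end{equation}
Since $\eps$ is arbitrary, this will complete the proof of Theorem \ref{main}. We use the function $F(u,v)=u^\alpha v^{1-\alpha}$ on $(0,\infty)^2$. It is convex and homogeneous of degree one, hence subadditive.

\subsection{The case $\alpha>1$ in discrete time}

Here $f\ge1$, $h\ge1$ and $h_+:=h_{n+1}=1+e^{-\lambda}L_1h=(1+\phi)h$. Define $Q(x,dy)=q(x,y)P(x,dy)$ by
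\[
q(x,y)=1-w(x)+w(x)\,\frac{1+e^{g(x,y)-\lambda}h(y)}{h_+(x)}.
\]
This is a transition kernel with a positive density.

\medskip\noindent\emph{The divergence.}
Take $k_\eps$ such that $(s+t)^\alpha\le e^\eps s^\alpha+k_\eps t^\alpha$ for all $s,t\ge0$. Choose $\kappa$ with $k_\eps\kappa^{1-\alpha}\le\eps$. This choice does not depend on $n$. By \eqref{weight}, $F(h,\psi)=f$ and $(\psi/h)^\alpha=\psi/f$. Using $h_+\ge h$ and subadditivity,
\begin{align*}
F\big(\Psi(x)q(x,y),\Psi(y)\big)&\le F\Big(\kappa+\frac{\psi(x)}{h(x)},\kappa\Big)+F\Big(\frac{\psi(x)}{h(x)}e^{g(x,y)-\lambda}h(y),\psi(y)\Big)\\
&\le e^\eps\kappa+\eps\psi(x)+\psi(x)e^{\alpha g(x,y)-\alpha\lambda}\frac{f(y)}{f(x)}.
\end{align*}
Since $K_1f\le e^af$ and $c\ge\eps$, the integral of the right side against $P(x,dy)$ is at most $e^\eps\kappa+(\eps+e^c)\psi(x)\le e^{c+\eps}\Psi(x)$. Thus
\[
\int q(x,y)^\alpha\Psi(y)^{1-\alpha}P(x,dy)\le e^{c+\eps}\Psi(x)^{1-\alpha}.
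\]
As $\Psi$ is bounded above and away from zero, iteration gives $C\le c+\eps$ for every $n$.

\medskip\noindent\emph{The cost.}
Put $N=\kappa\|f\|^{1/(\alpha-1)}$, and take $n$ from Lemma \ref{key}. Since $h\ge1$, we have $w\ge e^{-\kappa/\psi}\ge e^{-N/h}$. Hence
\[
q(x,y)\ge\exp\big(g(x,y)-\lambda-\phi(x)-N/h(x)\big)\frac{h(y)}{h(x)}.
\]
The last factor telescopes along a path. Therefore $B\ge\Gamma(-\phi-N/h)-\lambda\ge A-\lambda-\eps$, and \eqref{target} holds.

\subsection{The case $\alpha>1$ in continuous time}

Write $v\cdot U$ for the stochastic integral, $\mathcal E$ for the stochastic exponential, and $\Log U=(1/U_-)\cdot U$. Let $w_-$ be the process of left limits of $w(X_t)$. With $Y$ as in \eqref{Y}, put
\[
M=\Log Y,\qquad Z=\mathcal E(w_-\cdot M).
\]
Then $Z$ is a positive local martingale. For a bounded stopping time $\sigma$, the ratio $Z_{\sigma+t}/Z_\sigma$ is the limit in probability of the Euler products
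\[
\prod_i\big[1+w(X_{t_i})(Y_{t_{i+1}}/Y_{t_i}-1)\big]
\]
over uniform partitions of $[\sigma,\sigma+t]$. These are fixed measurable functions of the shifted path. Passing to a subsequence chosen measurably in the starting point gives an $\mathcal F_t$-measurable version of $Z_t$ common to all $P_x$. The strong Markov property then shows that $Z$ is multiplicative.

Since $w\le w^{1-1/\alpha}\le(\psi/\kappa)^{1-1/\alpha}$, we have $w/h\le f^{-1/\alpha}\kappa^{1/\alpha-1}$. Fix $\kappa$, independently of $n$, so that $\alpha w/h\le\eps$.

\medskip\noindent\emph{The divergence.}
Let $U^1,U^2$ be positive semimartingales with positive left limits, and put $I^i=\Log U^i$. It\^o's formula gives
\[
\Log F(U^1,U^2)=\alpha I^1+(1-\alpha)I^2+\tfrac{\alpha(\alpha-1)}2[I^1-I^2]^{\mathrm c}+\sum j(\Delta I^1,\Delta I^2).
\]
Here $[\,\cdot\,]^{\mathrm c}$ is the continuous part of the quadratic variation, and
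\[
j(u,v)=F(1+u,1+v)-1-\alpha u-(1-\alpha)v
\]
is convex and vanishes at the origin. By construction,
\[
\Log Z=w_-\cdot\Log Y,\qquad\Log\Psi(X)=w_-\cdot\Log\psi(X).
\]
Since $w^2\le w$ and $j(wu,wv)\le wj(u,v)$, the process
\[
w_-\cdot\Log F(Y,\psi(X))-\Log F(Z,\Psi(X))
\]
is nondecreasing. Moreover,
\[
F(Y_t,\psi(X_t))=h(X_0)^{-\alpha}f(X_t)\exp\Big(-\alpha\int_0^t\frac{\mathcal Ah}h(X_s)ds\Big).
\]
By \eqref{gen}, its stochastic logarithm is a local martingale plus a drift with density
\[
\frac{\mathcal Af}f-\alpha\frac{\mathcal Ah}h=c-\frac1f-\alpha\phi+\frac\alpha h\le c+\frac\alpha h.
\]
We have $w(c+\alpha/h)\le c+\eps$. So $e^{-(c+\eps)t}Z_t^\alpha\Psi(X_t)^{1-\alpha}$ is a positive local supermartingale, hence a supermartingale. For stopping times $\sigma\le t$ this gives
\[
\E_xZ_\sigma^\alpha\le(\|\Psi\|/\kappa)^{\alpha-1}e^{(c+\eps)t}.
\]
Thus $Z$ is a true martingale. By Section \ref{prelim} it defines a model $Q$, and $C\le c+\eps$ for every $n$.

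\medskip\noindent\emph{The cost.}
We must control the loss $\xi=\log(Y/Z)$ caused by the mixing. For predictable $v$ with values in $[0,1]$,
\begin{equation}\label{conc}
\log\mathcal E(v\cdot M)-v\cdot\log Y\quad\text{is nondecreasing.}
\end{equation}
This follows from the Dol\'eans-Dade formula, since $v^2\le v$ and $\log(1+vu)\ge v\log(1+u)$ for $u>-1$. Taking $v=w_-$ shows that the increments of $\xi$ are at most those of $(1-w_-)\cdot\log Y$.

For $p\ge1$ let $\tau=\inf\{t:1-w(X_t)>1/p\}$. Apply \eqref{conc} again, first with $v=1-w_-$ and then with $v=p(1-w_-)1_{(0,\tau]}$. Since $\mathcal E(v\cdot M)$ is a supermartingale,
\begin{equation}\label{xi}
\E_x[e^{\xi_t-\xi_s}\mid\mathcal F_{s+}]\le1\quad(s\le t),\qquad\E_xe^{p\xi_{t\wedge\tau}}\le1.
\end{equation}
Define the multiplicative functional
\[
V_t=\exp\Big(\alpha G_t+\frac{\xi_t}2-N\int_0^t\frac{ds}{h(X_s)}\Big).
\]
Fix an integer $m$ with $3e^{\alpha\|g\|}\|K_m1\|\le e^{(m+1)a}$. We claim that $N$ can be chosen, independently of $n$, so that
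\begin{equation}\label{V}
\sup_x\E_xV_{m+1}\le e^{(m+1)a}.
\end{equation}

Condition at time $m$, and use \eqref{xi} together with $e^{\xi/2}\le e^{1/2}+e^{1/2-p}e^{p\xi}$. This gives
\[
\E_x[V_{m+1};\tau>m]\le e^{\alpha\|g\|}\big(e^{1/2}\|K_m1\|+e^{\alpha m\|g\|+1/2-p}\big).
\]
Fix $p$ so that the right side is at most $2e^{\alpha\|g\|}\|K_m1\|$.

On $\{\tau\le m\}$, right continuity gives $\psi(X_\tau)\le p\kappa$. Hence $h(X_\tau)\le\bar h:=(\|f\|(p\kappa)^{\alpha-1})^{1/\alpha}$, a constant independent of $n$. Put $J=\int_\tau^{\tau+1}h(X_s)ds$. By \eqref{basic} and the strong Markov property, $\E_x[J;\tau\le m]\le e^{2b}\bar h$. On the same event, Jensen's inequality gives
\[
\exp\Big(-2N\int_0^{m+1}\frac{ds}{h(X_s)}\Big)\le e^{-2N/J}\le\frac J{2N}.
\]
By the Cauchy--Schwarz inequality and \eqref{xi},
\[
\E_x[V_{m+1};\tau\le m]\le e^{\alpha(m+1)\|g\|}\Big(\frac{e^{2b}\bar h}{2N}\Big)^{1/2}.
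\]
For large $N$ this is at most $e^{\alpha\|g\|}\|K_m1\|$, which proves \eqref{V}.

With $N$ fixed, take $n$ from Lemma \ref{key}. Let $W_t=\exp(\alpha G_t-\xi_t-\int_0^t\phi(X_s)ds)$. By \eqref{Y},
\[
Z_te^{(\alpha-1)G_t}\ge\frac{h(X_t)}{h(X_0)}e^{-\lambda t}W_t.
\]
So $\sup_x\E_xW_t$ has exponential growth rate at most $B+\lambda$. Also
\[
\exp\Big(\alpha G_t-\int_0^t\Big(\phi+\frac Nh\Big)(X_s)ds\Big)\le W_t^{1/3}V_t^{2/3}.
\]
Apply H\"older's inequality, and let $t\to\infty$ through multiples of $m+1$. By Lemma \ref{key} and \eqref{V},
\[
A-\eps\le\Gamma(-\phi-N/h)\le\tfrac13(B+\lambda)+\tfrac23(A+\eps).
\]
Thus $B\ge A-\lambda-5\eps$. This establishes \eqref{target} and completes the proof of Theorem \ref{main}.\qed

\end{document}
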